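\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}
\title{A zero--one law for chaotic synchronization in discrete-time networks with general pairwise coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study identical smooth maps with general pairwise coupling on directed networks with signed weights. We prove that the sign of the maximal mixed transverse exponent $\chi$ decides the stability in probability of synchronous chaos in the full nonlinear system. If $\chi<0$, a perturbation of size $\delta$ decays at rate $\chi$ with probability tending to one. If $\chi>0$, then with probability close to one it grows to a size independent of $\delta$, in a time asymptotic to $\chi^{-1}\log(1/\delta)$. No invariant measure, mixing property or skew-product structure is assumed. Critical points, vanishing multipliers and Jordan blocks are allowed. The probabilistic formulation cannot be replaced by one in terms of open sets. In particular, we construct two polynomially coupled logistic maps in which every synchronous orbit has a transverse exponent above any prescribed bound, and an open set of initial states nevertheless synchronizes.
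\end{abstract}

\section{Introduction}

Whether coupled chaotic units synchronize is usually decided by computing Lyapunov exponents transverse to the synchronous state \cite{PRK}. For diffusively coupled maps this leads to spectral conditions on the coupling matrix \cite{JJ,LC}. Bauer, Atay and Jost \cite{BAJ} extended the method to arbitrary pairwise interactions on directed networks with weights of both signs. Their main theorem gives $\chi<0$ as a sufficient condition for local synchronization, where $\chi$ is the maximal mixed transverse exponent. The proof treats the variational equation, and the authors point out that the notion of attraction is delicate when the synchronous motion is chaotic.

For the nonlinear system, the two signs of $\chi$ are not equally well understood. Alexander, Yorke, You and Kan \cite{AYYK} and Ashwin, Buescu and Stewart \cite{ABS} start from a natural invariant measure. They use Pesin theory to show that negative transverse exponents give a basin of positive volume, and under suitable hypotheses one of full relative volume near the attractor. See \cite{LAJ} for time-varying networks and \cite{Taflin} for invariant curves of rational maps. A positive exponent is commonly taken to exclude attraction \cite{ACT}, and for invariant elliptic curves it was conjectured in \cite{BDM} to force a basin of volume zero. Precise results are available in special settings, such as skew products \cite{Keller} and pairs of piecewise linear maps \cite{ZW}. The difficulty in a general network is feedback. A transverse perturbation also displaces the state along the diagonal, and chaos amplifies this displacement. Long before the perturbation becomes visible, the network may have left the orbit for which $\chi$ was computed.

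In this article we settle both signs for all smooth networks of the type considered in \cite{BAJ}, using only the orbitwise exponents defined there (Theorem \ref{main}). For $\chi<0$ we obtain the conclusion of \cite{AYYK,ABS} without assuming an invariant measure or an invertible derivative, together with the exact rate. For $\chi>0$ we prove nonlinear instability and find the escape time. To our knowledge, no such converse was known for general smooth synchronous dynamics. We then show that the stronger converse one might expect is false: an open set can synchronize even though every synchronous orbit has a large positive transverse exponent (Theorem \ref{counter}).

\section{General pairwise coupling}

We consider $n\ge2$ units evolving according to
\begin{equation}\label{net}
x_i(t+1)=f(x_i(t))+\epsilon\sum_{j=1}^nK_{ij}\,g(x_i(t),x_j(t)),
\end{equation}
where $f:\R\to\R$ and $g:\R^2\to\R$ are $C^\infty$, and $K$ is any real matrix with row sums one. This covers both settings of \cite{BAJ} in which the units interact: general coupling with nonzero in-degrees, and diffusive coupling, $g(x,x)\equiv0$, with arbitrary in-degrees.

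Synchronous solutions are the orbits $s_t=F^t(s)$ of
\[
F(s)=f(s)+\epsilon g(s,s).
\]
We fix a compact interval $I$ with $F(I)\subset I$. Its \emph{chaotic set} is
\[
\mathcal C=\{s\in I:\mu(s)>0\},\qquad \mu(s)=\limsup_{t\to\infty}\frac1t\log|(F^t)'(s)|.
\]

In the coordinates $z=x_1$ and $y=(x_2-x_1,\dots,x_n-x_1)$, system \eqref{net} becomes
\[
z_{t+1}=A(z_t,y_t),\quad y_{t+1}=B(z_t,y_t),\qquad A(z,0)=F(z),\quad B(z,0)=0 .
\]
An orbit synchronizes if $y_t\to0$. We study the initial states
\begin{equation}\label{init}
(z_0,y_0)=(s,\delta v),\qquad v\in\R^{n-1},\quad\delta>0,
\end{equation}
and write $\tau_\rho=\inf\{t:|y_t|>\rho\}$ for the escape time.

\section{The coupling matrix}

Let $\bar K$ be the map induced by $K$ on $\R^n/\R(1,\dots,1)^\top$, written in the coordinates $y$. If $K$ has eigenvalues $\lambda_1=1,\lambda_2,\dots,\lambda_n$, then $\bar K$ has eigenvalues $\lambda_2,\dots,\lambda_n$. The transverse derivative is
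\[
H(s):=\partial_yB(s,0)=\alpha(s)\,\mathrm{Id}+\beta(s)\bar K,
\]
where $\alpha(s)=f'(s)+\epsilon\partial_1g(s,s)$ and $\beta(s)=\epsilon\partial_2g(s,s)$. The matrices $H(s)$ commute and have eigenvalues $h_k(s)=\alpha(s)+\beta(s)\lambda_k$. We call $v$ \emph{generic} if it has a nonzero component in every generalized eigenspace of $\bar K$. This excludes finitely many proper subspaces.

Along a synchronous orbit we put, for $j\le t$,
\[
D(t,j)=F'(s_{t-1})\cdots F'(s_j),\qquad \Phi(t,j)=H(s_{t-1})\cdots H(s_j).
\]
An ergodic invariant probability measure $\nu$ on $I$ lifts to an ergodic measure $\hat\nu$ for the shift $\sigma$ on two-sided orbits $\hat s=(s_t)_{t\in\mathbb Z}$. The next lemma shows that Jordan blocks and small multipliers cost only subexponential factors.

\begin{lemma}\label{two}
Suppose $\mu=\int\log|F'|\,d\nu>0$, and let $\chi_k=\int\log|h_k|\,d\nu$. For $\hat\nu$-almost every orbit and every $\omega>0$ there is $L$ such that, for all integers $j\le t$ and with $W=Le^{\omega(|j|+|t|)}$,
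\[
|D(t,j)|\ge W^{-1}e^{\mu(t-j)},\qquad
W^{-1}e^{\chi_k(t-j)}\le|\Phi(t,j)w|\le We^{\chi_k(t-j)}
\]
for all unit vectors $w$ in the generalized eigenspace of $\lambda_k$. If $\chi_k=-\infty$, the upper bound holds with any prescribed real number in place of $\chi_k$.
\end{lemma}

\begin{proof}
For integrable $\psi$, Birkhoff's theorem in both time directions gives
\begin{equation}\label{birk}
\sum_{i=j}^{t-1}\psi(s_i)=(t-j)\int\psi\,d\nu+o(|j|+|t|).
\end{equation}
This proves the first bound. On the generalized eigenspace we have $H=h_k+\beta N$ with $N^n=0$. Expanding the product gives, for any $c\in(0,1]$,
\[
|\Phi(t,j)w|\le C_c(1+t-j)^n\prod_{i=j}^{t-1}\max(|h_k(s_i)|,c).
\]
Since $\int\log\max(|h_k|,c)\,d\nu\to\chi_k$ as $c\to0$, the upper bound follows from \eqref{birk}.

If $\chi_k$ is finite, then $\log|h_k(s_i)|=o(|i|)$. Write $\Phi(t,j)=(1+\tilde N)\prod_ih_k(s_i)$, where $1+\tilde N=\prod_i(1+N\beta(s_i)/h_k(s_i))$. Then $\tilde N^n=0$ and $\|\tilde N\|\le e^{o(|j|+|t|)}$. The inverse $(1+\tilde N)^{-1}=\sum_{l<n}(-\tilde N)^l$ obeys a bound of the same form, and \eqref{birk} gives the lower bound.
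\end{proof}

\section{Synchronization}

\subsection{The criterion}

\begin{definition}[\cite{BAJ}]
For $2\le k\le n$ the \emph{mixed transverse exponents} of $s$ are
\[
\chi_k(s)=\limsup_{T\to\infty}\frac1T\sum_{t=\bar t}^{\bar t+T-1}\log|h_k(s_t)|,
\]
where $\bar t$ lies beyond the last zero of $t\mapsto h_k(s_t)$. If there are infinitely many zeros, $\chi_k(s)=-\infty$. The maximal exponent is $\chi(s)=\max_{k\ge2}\chi_k(s)$.
\end{definition}

These exponents ignore finitely many zeros, although a single zero can erase a perturbation. For lower bounds we therefore call $s$ \emph{nondegenerate} if $h_k(s_t)\ne0$ for all $t\ge0$ and all $k$ with $\chi_k(s)>-\infty$. If $f$ and $g$ are real analytic, all but countably many points of $\mathcal C$ are nondegenerate.

\begin{theorem}\label{main}
Consider system \eqref{net} with initial state \eqref{init}. Fix $v$ and $\eta>0$.
\begin{enumerate}
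\item[(a)] There is $M$ such that the following holds for all sufficiently small $\delta$. Outside a set of Lebesgue measure at most $\eta$, every $s\in\mathcal C$ with $\chi(s)<0$ satisfies
\[
\sup_t|y_t|\le M\delta,\qquad \limsup_{t\to\infty}\frac1t\log|y_t|\le\chi(s).
\]
If moreover $v$ is generic and $s$ is nondegenerate, the limit exists and equals $\chi(s)$.
\item[(b)] Let $v$ be generic. There is $\rho_0>0$ such that the following holds for each $\rho\in(0,\rho_0]$ and all sufficiently small $\delta$. Outside a set of Lebesgue measure at most $\eta$, every nondegenerate $s\in\mathcal C$ with $\chi(s)>0$ satisfies
\[
\left|\frac{\tau_\rho}{\log(1/\delta)}-\frac1{\chi(s)}\right|\le\eta .
\]
\end{enumerate}
The exceptional sets may depend on $\delta$.
\end{theorem}

\begin{corollary}[Zero--one law]\label{01}
Let $(s,v)$ be random with a probability density, and suppose that almost surely $s\in\mathcal C$ is nondegenerate with $\chi(s)\neq0$. Let $\rho(\delta)\to0$ and $\delta/\rho(\delta)\to0$ as $\delta\to0$. Then
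\[
\lim_{\delta\to0}\mathbb P\Big(\sup_t|y_t|\le\rho(\delta)\ \text{and}\ y_t\to0\Big)=\mathbb P(\chi(s)<0).
\]
In particular, the limit is one if $\chi<0$ almost surely, and zero if $\chi>0$ almost surely.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} for each generic $v$ and use dominated convergence.
\end{proof}

The proof of the theorem needs some preparation. We show that most perturbed orbits follow \emph{some} typical synchronous orbit, either forever or until they escape. Tempered estimates and graph transforms are standard tools of Pesin theory \cite{BP}. For $\chi>0$ we center the estimates at the escape time, which varies from orbit to orbit. Lemmas \ref{times} and \ref{hol} deal with this variation.

\subsection{Regular times}

Fix an ergodic, absolutely continuous invariant probability measure $\nu$ with $\mu>0$. Lemma \ref{cover} will supply such measures. Let $Z$ be the set where the density of $\nu$ is positive, and put
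\[
\mathcal A_\nu=\{s\in I:\ F^m(s)\in Z\text{ and }(F^m)'(s)\ne0\text{ for some }m\ge0\}.
\]
By Birkhoff's theorem, $\mu(s)=\mu$ and $\chi_k(s)=\chi_k$ for Lebesgue almost every $s\in\mathcal A_\nu$. Assume that $\chi=\max_k\chi_k\neq0$. We treat two situations together.
\begin{itemize}
\item[(I)] $\chi<0$, $S=\mathcal A_\nu$ and $V=\{0\}$. If $\chi=-\infty$, we use $-1$ in place of $\chi$ in the estimates.
\item[(II)] $\chi$ is finite, $v$ is generic, and $S$ is the set of nondegenerate points of $\mathcal A_\nu$. Here $V$ is the real sum of the generalized eigenspaces with $\chi_k=\chi$, and $P$ is the spectral projection onto $V$. Thus $Pv\ne0$.
\end{itemize}
Set $\omega=\min(\mu,|\chi|)/12$. Given a time $T\ge0$, write $\an t=|t-T|$. For $L\ge1$ we call $T$ \emph{$L$-regular} for $s$ if, for all $0\le j\le t$ and $w\in V$,
\begin{equation}\label{reg}
\begin{gathered}
|D(t,j)|\ge W^{-1}e^{\mu(t-j)},\qquad \|\Phi(t,j)\|\le We^{\chi(t-j)},\\
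|\Phi(t,j)w|\ge W^{-1}e^{\chi(t-j)}|w|,\qquad\text{where } W=Le^{\omega(\an j+\an t)}.
\end{gathered}
\end{equation}
In situation (II) let $Q_t=\log|\Phi(t,0)Pv|$.

\begin{lemma}\label{times}
\begin{enumerate}
\item[(i)] For almost every $s\in S$, time $0$ is $L$-regular for some $L$. This remains true for every smaller $\omega>0$ and, if $\chi=-\infty$, with any negative number in place of $-1$. In situation (II) we also have $Q_t/t\to\chi$ and $\sup_te^{-Q_t}|\Phi(t,0)v|<\infty$.
\item[(ii)] Let $\chi>0$ and $\eta>0$. There is $L$ such that, for all sufficiently large $a$, every $s\in S$ outside a set of measure at most $\eta$ has an $L$-regular time $T$ with $a-L\le Q_T\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a null set, $S$ is a countable union of sets $S'$ with the following property, for some $m\ge0$ and $c>0$. The map $F^m$ is injective on $S'$, the density of $\nu$ is at least $c$ on $F^m(S')$, and $|F'(s_i)|\ge c$ and $|H(s_i)w|\ge c|w|$ for $s\in S'$, $i<m$ and $w\in V$. Then $\Leb(S'\cap F^{-m}Y)\le c^{-m-1}\nu(Y)$ for Borel sets $Y$. Since the matrices $H$ commute, the first $m$ steps change all quantities in the lemma only by bounded factors and a shift of time. Finitely many sets $S'$ exhaust $S$ up to arbitrarily small measure. It therefore suffices to prove the lemma with $\nu$ in place of Lebesgue measure.

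Part (i) now follows from Lemma \ref{two}, since the exponents outside $V$ are smaller than $\chi$.

For (ii), let $E$ be the set of two-sided orbits satisfying \eqref{reg} with $T=0$ for all integers $j\le t$. Choose $L$ with $\hat\nu(E)>1-\eta/2$. The first return time $R$ to $E$ is integrable on $E$ by Kac's theorem. Choose $\Lambda>0$ with $\|H\|\le e^\Lambda$ on $I$.

Let $\hat s\in E$ and $a\ge\log|Pv|$. Consider the first visit to $E$ at which $Q_t>a$, and let $T$ be the preceding visit. Then $T$ is $L$-regular and
\[
a-\Lambda R(\sigma^T\hat s)<Q_T\le a .
\]
If $Q_T<a-\ell$, then $\Lambda R(\sigma^T\hat s)>\ell$. Summing over the possible values of $T$ and using invariance of $\hat\nu$, we get
\[
\hat\nu\{\hat s\in E:Q_T<a-\ell\}\le\int_{E\cap\{\Lambda R>\ell\}}\mathcal N\,d\hat\nu .
\]
Here $\mathcal N(\hat s)$ counts the $t\ge0$ for which $\sigma^{-t}\hat s\in E$ and $\log|\Phi(0,-t)Pv|$ lies in $(a-\Lambda R(\hat s),a]$. If $t<t'$ are both counted, commutativity and $\sigma^{-t}\hat s\in E$ give
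\[
|\Phi(0,-t')Pv|=|\Phi(-t,-t')\Phi(0,-t)Pv|\ge L^{-1}e^{(\chi-\omega)(t'-t)}|\Phi(0,-t)Pv| .
\]
Hence $(\chi-\omega)(t'-t)\le\Lambda R+\log L$, and $\mathcal N\le CR$ with $C$ independent of $a$ and $\ell$. For large $\ell$ the integral is thus below $\eta/2$, uniformly in $a$. Finally replace $L$ by $\max(L,\ell)$.
\end{proof}

\begin{lemma}\label{gron}
Let $T$ be $L$-regular, and let $\tilde\Phi$ be defined like $\Phi$ with $H(s_i)+E_i$ in place of $H(s_i)$. Put $\Sigma=Le^{\omega-\chi}\sum_ie^{2\omega\an i}\|E_i\|$. If $|\Phi(t,j)w|\le ce^{\chi t+\omega\an t}$ for $j\le t\le t_1$, then for the same $t$
\[
|\tilde\Phi(t,j)w-\Phi(t,j)w|\le(e^\Sigma-1)\,ce^{\chi t+\omega\an t}.
\]
In particular $\|\tilde\Phi(t,j)\|\le e^\Sigma We^{\chi(t-j)}$.
\end{lemma}

\begin{proof}
We have $\tilde\Phi(t,j)w-\Phi(t,j)w=\sum_{i=j}^{t-1}\Phi(t,i+1)E_i\tilde\Phi(i,j)w$. Divide by $e^{\chi t+\omega\an t}$, insert \eqref{reg}, and apply the discrete Gronwall inequality.
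\end{proof}

\subsection{Shadowing of synchronous orbits}

If $\chi<0$ we take $T=0$ and $\mathcal T=\{0,1,2,\dots\}$. If $\chi>0$ we take $\mathcal T=\{0,\dots,T\}$. In both cases $\chi(t-T)=-|\chi|\an t$ on $\mathcal T$.

Fix $L$, a small $\kappa>0$ and $r\le\kappa^2$. We call $(s,T)$ \emph{admissible} if $T$ is $L$-regular for $s$ and
\begin{equation}\label{adm}
\delta|\Phi(t,0)v|\le re^{-(|\chi|-\omega)\an t}\qquad(t\in\mathcal T).
\end{equation}
Below, the constants $C$ and those in $O(\cdot)$ depend on the system, $\nu$, $v$ and $L$. They do not depend on $s,T,t,\kappa,r$ or $\delta$, and $\kappa$ is taken small in terms of them.

Define the radii
\[
u_t=\kappa\sup_{j\ge t}\frac{e^{\mu(j-t)/2-6\omega\an j}}{|D(j,t)|}.
\]
From the definition, \eqref{reg} and $\an j\ge\an t-(j-t)$ we obtain
\begin{equation}\label{radii}
\kappa e^{-6\omega\an t}\le u_t\le L\kappa e^{-4\omega\an t},\qquad |F'(s_t)|u_t\ge e^{\mu/2}u_{t+1}.
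\end{equation}
Let $J_t(s)$ be the set of $z$ for which the orbit of $(z,\delta v)$ satisfies $|z_j-s_j|\le u_j$ for all $j\le t$. A dot denotes the derivative with respect to $z$.

\begin{lemma}\label{shadow}
Let $(s,T)$ be admissible and $t\in\mathcal T$.
\begin{enumerate}
\item[(i)] $J_t(s)$ is a closed interval, which $z\mapsto z_t$ maps onto $[s_t-u_t,s_t+u_t]$. On it $\dot z_t=D(t,0)(1+O(\kappa))$.
\item[(ii)] On $J_t(s)$ we have $|y_t-\delta\Phi(t,0)v|\le C\kappa re^{-(|\chi|-\omega)\an t}$.
\item[(iii)] There is $\pi(s)\in\bigcap_{j\in\mathcal T}J_j(s)$ whose orbit satisfies $|z_j-s_j|\le C\kappa^2e^{-6\omega\an j}$ for all $j\in\mathcal T$, and $z_T=s_T$ if $\chi>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction, the case $t=0$ being clear. Let $t+1\in\mathcal T$ and $z\in J_t(s)$. From the estimates at times $j\le t$ we use only
\begin{equation}\label{ind}
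|y_j|\le2re^{-(|\chi|-\omega)\an j}\le u_j,\qquad \tfrac12\le\dot z_j/D(j,0)\le2,
\end{equation}
so the constants do not grow with $t$. Taylor's formula gives
\begin{align*}
y_{j+1}&=(H(s_j)+E_j)y_j,\\
\dot y_{j+1}&=(H(s_j)+E'_j)\dot y_j+O(|y_j||\dot z_j|),\\
\dot z_{j+1}&=(F'(s_j)+O(u_j))\dot z_j+O(|\dot y_j|),
\end{align*}
with $\|E_j\|,\|E_j'\|\le Cu_j$. By \eqref{radii}, Lemma \ref{gron} applies with $\Sigma=O(\kappa)$. Together with \eqref{adm} it gives (ii) at time $t+1$.

Since $\dot y_0=0$ and $D(i,0)=D(j,0)/D(j,i)$, the same lemma, \eqref{reg} and \eqref{ind} give, for $j\le t$,
\begin{align*}
|\dot y_j|&\le Cr|D(j,0)|e^{\chi(j-T)+2\omega\an j}\sum_{i<j}e^{3\omega\an i-\mu(j-i)}\\
&\le Cr|D(j,0)|e^{-(|\chi|-5\omega)\an j}\le Cu_j|\dot z_j|.
\end{align*}
Also $u_j/|F'(s_j)|\le C\kappa e^{-2\omega\an j}$. Therefore
\[
\dot z_{j+1}=F'(s_j)\big(1+O(\kappa e^{-2\omega\an j})\big)\dot z_j,
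\]
and multiplying over $j$ yields $\dot z_{t+1}=D(t+1,0)(1+O(\kappa))$. In particular $z_{t+1}$ is monotone on $J_t(s)$. Next, \eqref{radii} and \eqref{ind} give
\begin{equation}\label{step}
z_{t+1}-s_{t+1}=F'(s_t)(1+O(\kappa))(z_t-s_t)+O(\kappa e^{-2\omega\an t}u_{t+1}).
\end{equation}
By \eqref{radii}, the endpoints of $J_t(s)$ are thus sent to opposite sides of $s_{t+1}$, at distance greater than $u_{t+1}$. This proves (i) at time $t+1$.

For (iii), define $\pi(s)\in J_T(s)$ by $z_T=s_T$ if $\chi>0$. If $\chi<0$, take the common point of the nested intervals $J_t(s)$. By \eqref{step}, the numbers $q_t=|z_t-s_t|/u_t\le1$ satisfy
\[
q_t\le e^{-\mu/4}q_{t+1}+C\kappa e^{-2\omega\an t}.
\]
Iterate this up to $T$, where $q_T=0$, or to infinity. Since $\mu/4\ge3\omega$, we get $q_t\le C\kappa e^{-2\omega\an t}$, and \eqref{radii} gives (iii).
\end{proof}

The next lemma shows that the shadowing orbits occupy almost as much measure as the orbits they shadow.

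\begin{lemma}\label{hol}
Suppose that every $s$ in a nonempty set $S_*\subset I$ has a time $T(s)$ with $(s,T(s))$ admissible. Then there is a homeomorphism $\Pi$ of $\R$, with $|\Pi(z)-z|\le L\kappa$ and Lipschitz constant at most $2$, such that $\Pi(s)\in J_t(s)$ for all $s\in S_*$ and all $t\in\mathcal T(s)$.
\end{lemma}

\begin{proof}
Let $\xi(s)=\pi(s)-s$. Put $\gamma(s)=u_T/(2|D(T,0)|)$ if $\chi>0$, and $\gamma(s)=0$ otherwise. By Lemma \ref{shadow}, every point within distance $\gamma(s)$ of $\pi(s)$ lies in $J_t(s)$ for all $t\in\mathcal T(s)$. We claim that
\begin{equation}\label{lip}
|\xi(s)-\xi(s')|\le C\kappa|s-s'|+\gamma(s)+\gamma(s')\qquad(s,s'\in S_*).
\end{equation}
Assume $T(s)\le T(s')$, and let $\an t$, $\mathcal T$ and $D$ refer to $s$. Put $b_t=\frac\kappa2e^{-6\omega\an t}\le u_t/2$. By Lemma \ref{shadow}(iii), the orbits of $\pi(s)$ and $\pi(s')$ satisfy
\[
|z_t-s_t|,\ |z'_t-s'_t|\le C\kappa b_t\qquad(t\in\mathcal T).
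\]
This proves \eqref{lip} if $|s-s'|>b_0$.

Otherwise let $t\in\mathcal T$ be such that $|s_j-s'_j|\le b_j$ for all $j\le t$. Then $\pi(s')\in J_t(s)$. Lemma \ref{shadow}(i), used once with $\delta$ and once with $0$ in place of $\delta$, gives
\[
\pi(s)-\pi(s')=\frac{z_t-z'_t}{D(t,0)}(1+O(\kappa)),\qquad s-s'=\frac{s_t-s'_t}{D(t,0)}(1+O(\kappa)).
\]
Subtracting, we find $|\xi(s)-\xi(s')|\le C\kappa b_t/|D(t,0)|$. If $t$ can be arbitrarily large, then $\xi(s)=\xi(s')$. If not, take $t$ maximal. When $t$ is the last element of $\mathcal T$, the bound is at most $\gamma(s)$. In the remaining case $|s_{t+1}-s'_{t+1}|>b_{t+1}$, so $b_t\le C|s_t-s'_t|\le C|D(t,0)||s-s'|$. This proves \eqref{lip}.

Following McShane's extension formula \cite{McShane}, define
\[
\psi(z)=\inf_{s'\in S_*}\big(\xi(s')+\gamma(s')+C\kappa|z-s'|\big),
\]
with $C$ from \eqref{lip}. This function is $C\kappa$-Lipschitz, and $|\psi-\xi|\le\gamma$ on $S_*$. Thus $s+\psi(s)$ lies in the required intervals, and in particular $|\psi|\le L\kappa$ on $S_*$. Truncate $\psi$ at $\pm L\kappa$ and put $\Pi(z)=z+\psi(z)$.
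\end{proof}

Given $\eta>0$, for $\kappa$ small enough every such map satisfies $\Leb(S\setminus\Pi(S))\le\eta$. To see this, approximate $S$ in measure by a finite union of intervals and use the two bounds on $\Pi$. For $S_*\subset S$ we then have
\begin{equation}\label{meas}
\Leb(S\setminus\Pi(S_*))\le\eta+2\,\Leb(S\setminus S_*).
\end{equation}

It remains to produce the measures $\nu$. We use the following theorem of Delplanque \cite{Delplanque}. Let $F$ be a $C^p$ self-map of a compact interval, $p>1$, and let $R(F)=\lim_t\frac1t\log^+\|(F^t)'\|_\infty$. There are countably many ergodic, absolutely continuous invariant probability measures with positive exponent such that, for almost every $s$ with $\mu(s)>R(F)/p$, the empirical measures of the orbit of $s$ converge weakly to one of them.

\begin{lemma}\label{cover}
Up to a Lebesgue null set, $\mathcal C$ is covered by countably many sets $\mathcal A_\nu$.
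\end{lemma}

\begin{proof}
Apply Delplanque's theorem for all integers $p\ge2$, and let $\nu$ be one of the resulting measures. We show that $Z$ has full Lebesgue measure in some open interval $U$ (compare \cite{Ledrappier}). Invariance of $\nu$ implies $F(Z)\subset Z$ up to a null set.

For $\delta=0$, the proof of Lemma \ref{shadow}(i) works for all $t$ and $T$, and uses only $\omega\le\mu/12$ and the first inequality in \eqref{reg}. By Lemma \ref{two} and Poincar\'e recurrence, some density point $s$ of $Z$ satisfies that inequality for a fixed $L$ and infinitely many $T$. The corresponding intervals $J_T(s)$ shrink to $s$. The map $F^T$ sends them with bounded distortion onto intervals of radius between $\kappa$ and $L\kappa$, in which the relative measure of $Z$ therefore tends to one. Passing to a convergent subsequence of these intervals gives $U$.

An orbit whose empirical measures converge to $\nu$ enters $U$. For $s\in\mathcal C$ no derivative $(F^m)'(s)$ vanishes, so only a null set of such $s$ ever enters $U\setminus Z$. The others lie in $\mathcal A_\nu$.
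\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cover}, finitely many sets $\mathcal A_\nu$ cover $\mathcal C$ up to arbitrarily small measure. It suffices to treat one set $S$ as in (I) or (II), and to find an exceptional set whose measure is at most a fixed multiple of $\eta$.

(a) By Lemma \ref{times}(i), choose $L$ and $S_*\subset S$ with $\Leb(S\setminus S_*)\le\eta$, such that on $S_*$ time $0$ is $L$-regular and all conclusions of that part hold. Fix $\kappa$ small and put $r=L\delta|v|$. For small $\delta$ we have $r\le\kappa^2$, and all points of $S_*$ are admissible. By \eqref{meas}, the set $\Pi(S_*)$ covers $S$ up to measure $3\eta$.

By Lemma \ref{shadow}, the orbit of $(\Pi(s),\delta v)$ satisfies $|y_t|\le2L|v|\delta e^{(\chi+\omega)t}$, and
\[
y_{t+1}=(H(s_t)+E_t)y_t,\qquad \|E_t\|\le C\kappa e^{-4\omega t}.
\]
For any $\omega'\in(0,\omega)$, time $0$ is regular with $\omega'$ in place of $\omega$, and the corresponding sum $\Sigma$ is finite. Lemma \ref{gron} gives $\limsup_t\frac1t\log|y_t|\le\chi+\omega'$. We let $\omega'\to0$. If the true exponent is $-\infty$, we also let its substitute tend to $-\infty$.

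In situation (II) we have
\[
(\Phi(t,0)|_V)^{-1}Py_t=\delta Pv+\sum_{j<t}(\Phi(j+1,0)|_V)^{-1}PE_jy_j .
\]
The $j$th summand is $O(\kappa\delta e^{-2\omega j})$, so the left side has norm at least $\delta|Pv|/2$. The third inequality in \eqref{reg}, for every $\omega'$, now gives $\liminf_t\frac1t\log|y_t|\ge\chi$. Since $\chi(\cdot)=\chi$ almost everywhere on $S$, this proves (a).

(b) By Lemma \ref{times}(i) and Egorov's theorem, choose $L$ and $S_0\subset S$ with $\Leb(S\setminus S_0)\le\eta$, such that on $S_0$ we have $|\Phi(t,0)v|\le Le^{Q_t}$ and $Q_t/t\to\chi$ uniformly. Enlarge $L$ so that Lemma \ref{times}(ii) applies. Fix $\kappa$ small, and put
\[
r=\kappa^2,\qquad a=\log\frac r{L^2\delta}.
\]
Let $S_*$ consist of the $s\in S_0$ that have an $L$-regular time $T$ with $a-L\le Q_T\le a$. For small $\delta$ we have $\Leb(S\setminus S_*)\le2\eta$. These pairs $(s,T)$ are admissible, because for $t\le T$
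\[
\delta|\Phi(t,0)v|\le\delta Le^{Q_t}\le\delta L^2e^{Q_T-(\chi-\omega)(T-t)}\le re^{-(\chi-\omega)\an t}.
\]
By \eqref{meas}, the set $\Pi(S_*)$ covers $S$ up to measure $5\eta$. For the orbit of $(\Pi(s),\delta v)$, Lemma \ref{shadow}(ii) gives
\[
|Py_T|\ge\delta e^{a-L}-C\kappa r\ge\frac{re^{-L}}{2L^2},\qquad |y_t|\le2re^{-(\chi-\omega)(T-t)}\quad(t\le T).
\]
Put $\rho_0=re^{-L}/(4L^2\|P\|)$, which does not depend on $\delta$. For $\rho\le\rho_0$ we get $T-C_\rho\le\tau_\rho\le T$, with $C_\rho$ independent of $s$ and $\delta$. Finally, $Q_T=\log(1/\delta)$ up to an error bounded independently of $s$ and $\delta$, and the increments of $Q_t$ are bounded above. Hence $T\to\infty$ and $T/\log(1/\delta)\to1/\chi$, uniformly on $S_*$, as $\delta\to0$.
\end{proof}

\begin{remarks}\mbox{}
\begin{itemize}
\item Smoothness beyond $C^2$ enters only through Lemma \ref{cover}. For $f,g\in C^2$ the theorem holds with any $\mathcal A_\nu$ in place of $\mathcal C$.
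\item By Fubini's theorem, the basin of synchronization has positive volume whenever $\{s\in\mathcal C:\chi(s)<0\}$ has positive length.
\end{itemize}
\end{remarks}

\subsection{Diffusive and direct coupling}

For $g(x,x')=b(f(x')-f(x))$ we have $h_k=c_kF'$ with $c_k=1+\epsilon b(\lambda_k-1)$. For $g(x,x')=bf(x')$ and $\epsilon b\ne-1$ the same holds with $c_k=(1+\epsilon b\lambda_k)/(1+\epsilon b)$. In both cases every point of $\mathcal C$ is nondegenerate and
\[
\chi(s)=\mu(s)+\max_{k\ge2}\log|c_k|.
\]
The spectral conditions of \cite{JJ,LC,BAJ} are therefore exact thresholds for the nonlinear network, in the sense of Corollary \ref{01}.

\begin{example}
As in \cite{BAJ}, let $f(x)=2x(1-x)$, $g(x,x')=f(x')$ and $\epsilon=1$. Then $\mu=\log2$ and $\chi=\max_{k\ge2}\log|2-\lambda_k'|$ almost everywhere on $[0,1]$, where $\lambda'_k=1-\lambda_k$ are the Laplacian eigenvalues. The probability in Corollary \ref{01} tends to one if $\lambda'_2,\dots,\lambda_n'$ lie in the open disk of radius $1$ about $2$. It tends to zero if one of them lies outside the closed disk.
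\end{example}

\section{Synchronization of open sets}

In \cite{BAJ}, local synchronization means that an open set of initial states synchronizes. We show that $\chi<0$ is neither sufficient nor necessary for this property.

Take two units with $K_{12}=K_{21}=1$ and $\epsilon=1$. Let $f(x)=x^2-2$ on $I=[-2,2]$, which is affinely conjugate to the logistic map $4x(1-x)$. From now on we use the symmetric coordinates $z=(x_1+x_2)/2$ and $y=(x_1-x_2)/2$. Let $G=(A,B)$ be any polynomial map with $A$ even in $y$, $B$ odd in $y$, and $A(z,0)=z^2-2$. Then $G$ is the network \eqref{net} for the polynomial coupling
\[
g(x_1,x_2)=A(z,y)+B(z,y)-f(x_1),
\]
which is diffusive. For almost every $s$ we have $\mu(s)=\log2$, so the time average of $\log|s_t|$ is zero.

\begin{example}\label{riddled}
This is an instance of the riddling described in \cite{AYYK}. For $G(z,y)=(z^2-2,\ y(z^2/2+y^2))$ we have $\chi=-\log2$ almost everywhere. The initial states with $y_0\neq0$ and $|z_t|\ge2$ for some $t$ are dense in the plane, and for them $|y_t|\to\infty$. The region $|y|>1$ is open and forward invariant. Hence the basin of synchronization is nowhere dense.
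\end{example}

\begin{example}\label{zero}
The two maps $G(z,y)=(z^2-2,\ y\mp y^3)$ have the same linearization along the diagonal, with $\chi=0$. All small perturbations decay under the first, and all nonzero perturbations escape under the second. Thus the variational equation cannot decide the case $\chi=0$.
\end{example}

\begin{theorem}\label{counter}
For every $M>0$ there is a polynomial diffusive coupling of two maps $f(x)=x^2-2$ with the following properties.
\begin{enumerate}
\item[(a)] $\chi(s)\ge M$ for every $s\in[-2,2]$.
\item[(b)] There is $C$ such that, for every $\rho>0$, a nonempty open set of initial states satisfies
\[
0<|x_1(t)-x_2(t)|\le\min\big(\rho,\,C2^{-\sqrt{2t}}\big)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
\end{theorem}

We prove this in Appendix \ref{app}. The transverse multiplier is chosen to vanish at the critical value $-2$ and to be large at the fixed point $2=f(-2)$. A synchronous orbit that passes near $-2$ then stays near $2$ long enough to undo the contraction. Off the diagonal, feedback shortens this stay. We tune the coupling so that orbits return again and again to $-2$, with $y$ approximately halved at each return.

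The resulting open set is a wandering domain. Such domains were constructed near homoclinic tangencies by Colli and Vargas \cite{CV}. A resonance between multipliers was used by Peters and Vivas \cite{PV} to obtain repeated returns to a critical point in skew products with an attracting fiber. Both ideas are related to our construction.

\section{Conclusion and discussion}

For smooth networks with general pairwise coupling, the maximal mixed transverse exponent gives more than a sufficient condition for linear stability. When it is nonzero, its sign decides whether a small random perturbation of synchronous chaos dies out in the nonlinear system. Its value gives the rate of decay or the time of escape.

The examples mark the limits of such a criterion. By Example \ref{riddled}, the synchronizing set in Theorem \ref{main}(a) need not contain an open set. By Theorem \ref{counter}, part (b) cannot be improved to say that the basin has volume zero, even locally. By Example \ref{zero}, the case $\chi=0$ depends on nonlinear terms.

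Our results do not cover synchronous orbits with $\mu(s)\le0$, and they give no rate of convergence in Corollary \ref{01}. An extension to units of higher dimension would need a replacement for the one-dimensional argument in Lemma \ref{hol}.

\appendix
\section{Proof of Theorem \ref{counter}}\label{app}

Fix an integer $d\ge2$ with $(2d-3)\log2\ge M$, and let $N=8d^2$. We take
\[
G(z,y)=\big(z^2(1-y^2)-2,\ \ y\,[h(z)+b(y^2)]\big),
\]
where
\[
h(z)=4^{d-1}(z+2)\varphi(z),\qquad \varphi(z)=1+pz(1-z^2/4)^N,\qquad b(w)=\sum_{i=0}^db_iw^{d+i}.
\]
The real constants $p\in[0,d]$ and $b_0,\dots,b_d$ are chosen below.

\medskip\noindent\textbf{Step 1: the exponents.}
On $[-2,2]$ we have $|z|(1-z^2/4)^N\le2/\sqrt{2N+1}<1/(2d)$, so $\varphi\ge1/2$. If the orbit of $s$ reaches $2$, then $\chi(s)=\log h(2)=d\log4$. Otherwise the identity $2-s_{t+1}=(2-s_t)(2+s_t)$ gives
\[
\prod_{t<T}h(s_t)\ge2^{(2d-3)T}\,\frac{2-s_T}{2-s_0}.
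\]
Such an orbit does not converge to the repelling fixed point $2$, so $\chi(s)\ge(2d-3)\log2$. This proves (a).

\medskip\noindent\textbf{Step 2: the choice of $p$.}
Define the even entire function
\[
\Gamma(\theta)=\prod_{j\ge1}4^{-d}h\big(2\cos(2^{-j}\theta)\big)=\Big(\frac{2\sin(\theta/2)}\theta\Big)^2\prod_{j\ge1}\varphi\big(2\cos(2^{-j}\theta)\big).
\]
Then $\Gamma(0)=1$ and $\Gamma(\pi)>0$. With $\theta_j=2^{-j}\pi$,
\[
\frac{\pi\Gamma'(\pi)}{\Gamma(\pi)}=-2+\sum_{j\ge1}\frac{2p\,\theta_j\,(2N\cos^2\theta_j\sin^{2N-1}\theta_j-\sin^{2N+1}\theta_j)}{\varphi(2\cos\theta_j)} .
\]
The term $j=1$ equals $-\pi p$. For $j\ge2$ we have $\varphi(2\cos\theta_j)\ge1$, $\theta_j\cos\theta_j\le\sin\theta_j$ and $\sin^2\theta_j\le2^{1-j}$. These terms therefore add up to at most $4pN/(2^N-1)\le p$. The whole expression equals $-2$ at $p=0$ and is less than $-2-2d$ at $p=d$. By continuity we can fix $p$ with
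\begin{equation}\label{tune}
\pi\Gamma'(\pi)/\Gamma(\pi)=-(2d+1).
\end{equation}

\medskip\noindent\textbf{Step 3: linearization at the fixed point.}
We have $DG(2,0)=\mathrm{diag}(4,4^d)$. We seek $\Psi=(\Psi_1,\Psi_2)$ with $\partial_Y\Psi(0,0)=(0,1)$ and
\begin{equation}\label{poin}
G(\Psi(X,Y))=\Psi(4X,4^dY),\qquad\Psi(X,0)=(2\cos\sqrt X,0).
\end{equation}
The prescribed values solve the equation on $Y=0$. For $j\ge1$ and $i+j\ge2$, the number $4^{i+dj}$ differs from $4$ and $4^d$. The coefficient of $X^iY^j$ is thus determined uniquely by the other coefficients with indices $i'\le i$ and $j'\le j$. This gives a unique formal solution.

By Poincar\'e's theorem, a formally linearizable holomorphic germ whose eigenvalues all have modulus greater than one is holomorphically linearizable (see \cite{Abate}). Two linearizations with the same linear part differ here by a polynomial map $(X,Y+cX^d)$. Hence our series converges, and \eqref{poin} extends it to an entire map.

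By uniqueness, $\Psi$ is real, $\Psi_1$ is even in $Y$, and $\Psi_2$ is odd in $Y$. The terms of first order in $Y$ give
\begin{equation}\label{exp}
\Psi(\theta^2,Y)=\big(2\cos\theta+O(Y^2),\ Y(\Gamma(\theta)+O(Y^2))\big).
\end{equation}
The constants $b_1,\dots,b_d$ enter $G$ only at order $y^{2d+3}$ and higher. They therefore do not affect $\Psi$ modulo $Y^{2d+3}$.

Consider the equations
\[
\Psi_1(\theta^2/4,4^{-d}Y)=0,\qquad\Psi_2(\theta^2,Y)=y .
\]
Their Jacobian with respect to $(\theta,Y)$ at $(\pi,0)$ is $\mathrm{diag}(-1,\Gamma(\pi))$. They thus have an analytic solution
\[
\theta_*(y)=\pi+O(y^2),\qquad Y_*(y)=y/\Gamma(\pi)+O(y^3),
\]
with $\theta_*$ even and $Y_*$ odd. Modulo $y^{2d+3}$, both are independent of $b_1,\dots,b_d$. By \eqref{poin} and the form of $G$, the function $\Psi_1(\theta^2,Y)+2$ is a multiple of $\Psi_1(\theta^2/4,4^{-d}Y)^2$. For small $y$ and $(\theta,Y)$ near $(\pi,0)$, it follows that
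\begin{equation}\label{fold}
\Psi_1(\theta^2,Y)+2=O\big(|\theta-\theta_*(y)|^2+|Y-Y_*(y)|^2\big).
\end{equation}

\medskip\noindent\textbf{Step 4: the choice of $b$.}
Put $b_0=(2/\pi)^{2d}/(2\Gamma(\pi))$. This fixes $\theta_*$ and $Y_*$ modulo $y^{2d+3}$. Choose an odd polynomial $u(q)=\pi q/2+\cdots$ of degree at most $2d+1$ with
\begin{equation}\label{e1}
q^{-1}\,2\arcsin u(q)=\theta_*(u(q/2))\,(1+O(q^{2d+2})).
\end{equation}
Its coefficients are found successively from $u(q)=\sin(\frac q2\theta_*(u(q/2)))$, because each coefficient on the right involves only lower coefficients of $u$.

The function $q^{2d}\,\Gamma(2\arcsin u(q))\,Y_*(u(q/2))/u(q)$ is even in $q$, so it is an analytic function of $w=u(q)^2$. Its expansion begins with $b_0w^d$, and its coefficients up to $w^{2d}$ are already fixed. Let $b(w)$ be its Taylor polynomial of degree $2d$. Then
\begin{equation}\label{e2}
q^{-2d}\,\frac{u(q)\,b(u(q)^2)}{\Gamma(2\arcsin u(q))}=Y_*(u(q/2))\,(1+O(q^{2d+2})).
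\end{equation}

\medskip\noindent\textbf{Step 5: a chain of open sets.}
For $c\in(0,1)$ and $q=2^{-m}$ with $m$ large, let
\[
U_m=\big\{(-2+\xi,\ u(q)(1+\zeta)):\ |\xi|<c^{3/2}q^{4d},\ |\zeta|<cq^{2d}\big\}.
\]
We claim that $G^{m+1}(U_m)\subset U_{m+1}$ if $c$ is small and $m\ge m_0(c)$. The constants in $O(\cdot)$ below do not depend on $c$ or $m$.

Let $(-2+\xi,y)\in U_m$. Since $h(-2)=0$,
\[
G(-2+\xi,y)=\big(2-4y^2+O(\xi),\ y\,[b(y^2)+O(\xi)]\big).
\]
As $\Psi$ is invertible near the origin, this point equals $\Psi(X,Y)$ with $(X,Y)$ small and $Y=O(q^{2d+1})$. By \eqref{exp} and $2\cos(2\arcsin y)=2-4y^2$,
\[
X=(2\arcsin y)^2+O(q^{4d}),\qquad Y=\frac{y\,b(y^2)}{\Gamma(2\arcsin y)}\,(1+O(\Delta)),
\]
where $\Delta=c^{3/2}q^{2d}+q^{2d+2}$. After $m$ further steps the orbit is at $\Psi(\theta'^2,Y')$, with $\theta'=\sqrt X/q$ and $Y'=q^{-2d}Y$. Write $\bar u=u(q/2)$. Substituting $y=u(q)(1+\zeta)$, and using \eqref{e1}, \eqref{e2} and $4d-2\ge2d+2$, we obtain
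\[
\theta'=\theta_*(\bar u)\big(1+\zeta+O(q^{2d+2})\big),\qquad Y'=Y_*(\bar u)\big(1+(2d+1)\zeta+O(\Delta)\big).
\]
Write $\Psi(\theta'^2,Y')=(-2+\xi',\ \bar u(1+\zeta'))$. By \eqref{fold},
\[
\xi'=O\big((cq^{2d}+q^{2d+2})^2\big).
\]
For the second coordinate we compare with $\bar u=\Psi_2(\theta_*(\bar u)^2,Y_*(\bar u))$. The function $\Psi_2(\theta^2,Y)/Y$ is analytic, even in $Y$, and equal to $\Gamma(\theta)$ at $Y=0$. Hence, by \eqref{tune},
\[
\zeta'=(2d+1)\zeta+\frac{\pi\Gamma'(\pi)}{\Gamma(\pi)}\,\zeta+O(\Delta)=O(\Delta).
\]
Choosing first $c$ small and then $m_0$ large gives $|\xi'|<c^{3/2}(q/2)^{4d}$ and $|\zeta'|<c(q/2)^{2d}$. This proves the claim.

Between $U_m$ and $U_{m+1}$ the orbit consists of the points $\Psi(4^jX,4^{dj}Y)$ with $0\le j\le m$. By \eqref{exp}, they satisfy $|y|\le C2^{-m}$. An orbit starting in $U_{m_1}$, with $m_1\ge m_0$, reaches $U_{m+1}$ by time $(m+2)^2/2$ for every $m\ge m_1$. Therefore
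\[
|y_t|\le C\min\big(2^{-m_1},\,2^{2-\sqrt{2t}}\big)\qquad\text{for all }t\ge0.
\]
Finally, $y_t$ never vanishes, because the line $y=0$ is invariant and misses every $U_m$. Taking $m_1$ large proves (b). \qed

\end{document}
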